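\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sq}{\mathbin{\square}}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Shortest reddening sequences]{Shortest reddening sequences for Grassmannians and pairs of Dynkin diagrams}
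\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal length of a maximal green sequence, and of a reddening sequence, for the rectangles seed of every Grassmannian, for the quiver of every adapted reduced word in symmetric Kac--Moody type, and for every square product of Dynkin diagrams. We also give a lower bound valid on the whole mutation class of a square product. It is attained for infinitely many pairs of diagrams, and it shows that the minimum over all seeds of $\Gr(k,2k)$ is $k^3/3+O(k^2)$. The lower bounds come from comparing different tropical limits of the dilogarithm identity attached to a period.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and outline}

Maximal green sequences were introduced by Keller \cite{Kel11}. Such a sequence of mutations, or more generally a reddening sequence, factors the refined Donaldson--Thomas invariant of a quiver into quantum dilogarithms, one for each mutation. In physics, the length of a maximal green sequence counts the BPS particles in a chamber with finite spectrum \cite{ACCERV14}. Maximal green sequences have been constructed for many quivers coming from Lie theory, including products of Dynkin diagrams \cite{Kel11,CNV10}, Grassmannians \cite{MS16}, and the quivers attached to words \cite{GLS11,SW21,Yak26}.

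Much less is known about how short they can be. For a quiver $Q$, we write $\ell_{\rm gr}(Q)$ and $\ell(Q)$ for the minimal lengths of a maximal green sequence and of a reddening sequence, and $\ell[Q]$ for the minimum of $\ell$ on the mutation class of $Q$. Thus
\[
|Q_0|\leq \ell[Q]\leq \ell(Q)\leq \ell_{\rm gr}(Q).
\]
Determining the possible lengths, and the minimal one in particular, is the open problem studied by Garver--McConville--Serhiyenko \cite{GMS18}. We have $\ell_{\rm gr}(Q)=|Q_0|$ for acyclic $Q$ \cite{BDP14}. The value of $\ell_{\rm gr}$ was found in mutation type $\mathsf{A}$ by Cormier--Dillery--Resh--Serhiyenko--Whelan \cite{CDRSW16}, and in mutation types $\mathsf{D}$ and $\widetilde{\mathsf{A}}$ in \cite{GMS18}, where its behavior under certain gluings of quivers is also described. These computations use triangulated surfaces. For the Lie-theoretic families above, the mutation class is usually infinite and no such model of all the seeds is available.

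In this paper, we solve the problem for square products, Grassmannians and adapted reduced words. Our tool is Nakanishi's dilogarithm identity for periods \cite{Nak11b}. Its constant is usually computed by passing to a limit in which all the variables tend to $0$ or $\infty$, as in \cite{Cha05,Nak11a}. We use the fact that all such limits give the same answer, so that the difference between two of them bounds distances in the exchange graph (Theorem \ref{thm:distance}). This is similar in spirit to the use of hyperbolic volume to bound flip distances by Sleator--Tarjan--Thurston \cite{STT88}. The sequences which attain our bounds were already known. What is new is that no sequence is shorter.

\subsection{Minimal lengths for the standard quivers}

Let $\Delta$ and $\Delta'$ be Dynkin diagrams of type $\mathsf{ADE}$, with ranks $r,r'$ and Coxeter numbers $h,h'$. Their square product $\Delta\sq\Delta'$ has maximal green sequences of lengths $rr'h/2$ and $rr'h'/2$.

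\begin{maintheorem}[Theorem \ref{thm:bipartite}]\label{main:square}
We have
\[
\ell(\Delta\sq\Delta')=\ell_{\rm gr}(\Delta\sq\Delta')=\tfrac12\, rr'\min(h,h').
\]
\end{maintheorem}

We prove the corresponding formula for all the connected Zamolodchikov periodic quivers of Galashin--Pylyavskyy \cite{GP19}.

Next, let $\bi$ be a reduced word in the Weyl group of a symmetric Kac--Moody algebra, and let $Q(\bi)$ be the mutable part of the standard quiver of the corresponding unipotent cell. We call $\bi$ \emph{adapted} if the occurrences of any two adjacent letters alternate.

\begin{maintheorem}[Theorem \ref{thm:words} and Corollary \ref{cor:young}]\label{main:words}
Let $\bi$ be an adapted reduced word in which each letter $i$ occurs $m_i+1\geq 1$ times. Then
\[
\ell(Q(\bi))=\ell_{\rm gr}(Q(\bi))=\sum_i\binom{m_i+1}{2}.
\]
In particular, if $Q_{k,n}$ is the mutable part of the quiver of the rectangles seed of $\Gr(k,n)$, where $2\leq k\leq n/2$, then
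\[
\ell(Q_{k,n})=\ell_{\rm gr}(Q_{k,n})=\frac{k(k-1)(3n-4k-1)}{6}.
\]
\end{maintheorem}

\subsection{Minimal lengths in a mutation class}

The number $\ell(Q)$ changes under mutation. For instance, $\mathsf{A}_2\sq\mathsf{A}_2$, the quiver $Q_{3,6}$ and an orientation of $\mathsf{D}_4$ are mutation equivalent, and their minimal lengths are $6$, $5$ and $4$. To treat all the quivers of a class at once, we sum our bound over an orbit of the Donaldson--Thomas transformation. Let $\iota$ and $\iota'$ be the involutions of $\Delta$ and $\Delta'$ induced by the longest elements of their Weyl groups.

\begin{maintheorem}[Theorem \ref{thm:class}]\label{main:class}
Let $g=\gcd(h,h')$. Then
\[
\ell[\Delta\sq\Delta']\geq \frac{rr'hh'}{2(h+h')-g}.
\]
If $\iota^{h'/g}$ and $(\iota')^{h/g}$ are both trivial, the denominator can be replaced by $2(h+h'-g)$. If moreover $h$ divides $h'$, then $\ell[\Delta\sq\Delta']=rr'h/2$.
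\end{maintheorem}

The last statement applies, for example, to $\mathsf{D}_{2p}\sq\mathsf{D}_{2p}$ and $\mathsf{A}_{2p-2}\sq\mathsf{D}_{2p}$ for all $p\geq2$, and it gives $\ell[\mathsf{E}_8\sq\mathsf{E}_8]=960$. For Grassmannians, Theorems \ref{main:words} and \ref{main:class} give
\begin{equation}\label{eq:grass}
\frac{k(k-1)(n-k)(n-k-1)}{2n-\gcd(k,n)}\ \leq\ \ell[Q_{k,n}]\ \leq\ \frac{k(k-1)(3n-4k-1)}{6}.
\end{equation}
The ratio of the two sides tends to $1$ when $k/n\to0$, and both sides are $k^3/3+O(k^2)$ when $n=2k$. We do not determine the exact value of $\ell[Q_{k,n}]$ in general, and we do not obtain a formula for $\ell(Q)$ for an arbitrary quiver.

\subsection{Organization}

Section \ref{sec:review} states the results that we quote. In Section \ref{sec:bound}, we prove the general lower bound. We apply it to bipartite quivers in Section \ref{sec:bipartite} and to adapted words in Section \ref{sec:words}. Theorem \ref{main:class} is proved in Section \ref{sec:class}.

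\section{Review on reddening sequences and dilogarithm identities}\label{sec:review}

We fix our conventions and recall the facts on reddening sequences, periods and Weyl groups that are used below.

All quivers are finite and have no loops or $2$-cycles. For a quiver $Q$ with vertex set $I$, we put $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$. We write $[a]_+=\max(a,0)$. For $\theta\in\R^I$, the notation $\theta>0$ (resp.\ $\theta<0$) means that all the coordinates are strictly positive (resp.\ strictly negative).

\subsection{Reddening sequences}

The \emph{framed quiver} $\widehat Q$ has an additional frozen vertex $i'$ and an arrow $i\to i'$ for each $i\in I$. In a quiver obtained from $\widehat Q$ by mutations at vertices of $I$, the \emph{$c$-vector} $c_v\in\Z^I$ of $v\in I$ has the entries $\#\{v\to i'\}-\#\{i'\to v\}$. By sign-coherence \cite{DWZ10}, it is nonzero and its entries are all non-negative or all non-positive. The vertex $v$, and the mutation at $v$, are called \emph{green} in the first case and \emph{red} in the second.

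Let $\bv=(v_1,\dots,v_N)$ be a sequence of vertices, at which we mutate from left to right. We write $|\bv|=N$, and we denote by $\red(\bv)$ the number of its red mutations, starting from $\widehat Q$. We call $\bv$ a \emph{reddening sequence} if all the vertices of $\mu_\bv(\widehat Q)$ in $I$ are red, and a \emph{period} if they are all green. A \emph{maximal green sequence} is a reddening sequence with $\red(\bv)=0$.

\begin{proposition}[{\cite[Proposition 2.10]{BDP14}}]\label{prop:BDP}
If $\bv$ is a reddening sequence (resp.\ a period), there is an isomorphism of quivers $\sigma\colon Q\to\mu_\bv(Q)$ such that $c_{\sigma(i)}=-e_i$ (resp.\ $c_{\sigma(i)}=e_i$) in $\mu_\bv(\widehat Q)$ for all $i\in I$.
\end{proposition}

We call $\sigma$ the \emph{permutation} of $\bv$. Two sequences $\bv$ and $\bw$ have the \emph{same endpoint} if there is an isomorphism $\mu_\bw(\widehat Q)\to\mu_\bv(\widehat Q)$ fixing the frozen vertices. By the proposition, all reddening sequences of $Q$ have the same endpoint.

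\begin{theorem}[{Rotation Lemma \cite{BHIT17}}]\label{thm:rotation}
Let $(v_1,\dots,v_N)$ be a reddening sequence of $Q$ with permutation $\sigma$. Then $(v_2,\dots,v_N,\sigma(v_1))$ is a reddening sequence of $\mu_{v_1}(Q)$, with the same permutation and the same number of red mutations.
\end{theorem}

\subsection{Periods and the dilogarithm}

The mutation at $v$ transforms $y\in\R_{>0}^I$ into the vector $y'$ given by
\begin{equation}\label{eq:y}
y'_v=y_v^{-1},\qquad y'_j=y_j\,y_v^{[b_{jv}]_+}(1+y_v)^{-b_{jv}}\quad(j\neq v).
\end{equation}
This is the usual mutation of coefficients for the opposite quiver, in accordance with our choice of framing. Given $\bv$, we denote by $y(a)$ the $v_a$-th coordinate just before the $a$-th mutation. The Rogers dilogarithm
\[
L(x)=-\frac12\int_0^x\Big(\frac{\log(1-u)}{u}+\frac{\log u}{1-u}\Big)\,du
\]
is continuous on $[0,1]$, with $L(0)=0$ and $L(1)=\pi^2/6$.

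\begin{theorem}\label{thm:period}
Let $\bv$ be a period of $Q$ with permutation $\sigma$.
\begin{enumerate}[(1)]
\item \textup{\cite[Theorem 5.1]{IIKKN13}} For every $y\in\R_{>0}^I$, the coordinate of $\mu_\bv(y)$ at $\sigma(i)$ is $y_i$.
\item \textup{\cite[Section 6]{Nak11b}} The sum
\[
\sum_{a=1}^{|\bv|} L\Big(\frac{y(a)}{1+y(a)}\Big)
\]
does not depend on $y\in\R_{>0}^I$.
\end{enumerate}
\end{theorem}

\subsection{Weyl groups}

Let $G$ be a finite graph without loops, with $a_{ij}$ edges between $i$ and $j$. Its Weyl group acts on $\R^{G_0}$ by
\begin{equation}\label{eq:reflection}
(s_i\theta)_i=-\theta_i,\qquad (s_i\theta)_j=\theta_j+a_{ij}\theta_i\quad (j\neq i).
\end{equation}
This is the action on linear forms on the root lattice, in the coordinates $\theta_i=\theta(\alpha_i)$. If the group is finite, its longest element satisfies $(w_0\theta)_{\iota(i)}=-\theta_i$ for an involution $\iota$ of $G$.

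\begin{lemma}\label{lem:weyl}
Let $(i_1,\dots,i_N)$ be a reduced word. If $\theta>0$ (resp.\ $\theta<0$), then $(s_{i_{a-1}}\cdots s_{i_1}\theta)_{i_a}$ is positive (resp.\ negative) for all $1\leq a\leq N$.
\end{lemma}

\begin{proof}
This number is the value of $\theta$ on the positive root $s_{i_1}\cdots s_{i_{a-1}}(\alpha_{i_a})$.
\end{proof}

\section{A lower bound for the length of mutation sequences}\label{sec:bound}

In this section, we attach a sign to each step of a mutation sequence, depending on a vector $\theta\in\R^I$. We show that the difference between the numbers of negative signs for two vectors depends only on the endpoint of the sequence.

The \emph{tropical mutation} at $v$ transforms $\theta\in\R^I$ into the vector $\theta'$ with $\theta'_v=-\theta_v$ and, for $j\neq v$,
\begin{equation}\label{eq:trop}
\theta'_j=\begin{cases}
\theta_j+\#\{j\to v\}\,\theta_v&\text{if }\theta_v\geq0,\\
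\theta_j+\#\{v\to j\}\,\theta_v&\text{if }\theta_v\leq0.
\end{cases}
\end{equation}
Mutating the pair $(Q,\theta)$ twice at the same vertex gives it back. In particular, each tropical mutation is a homeomorphism of $\R^I$.

The \emph{values} of $\theta$ along $\bv$ are the numbers $\theta(1),\dots,\theta(|\bv|)$, where $\theta(a)$ is the $v_a$-th coordinate just before the $a$-th mutation. We say that $\theta$ is \emph{generic} for $\bv$ if none of them is zero, and we then put
\[
\Neg(\bv;\theta)=\#\{a\mid\theta(a)<0\}.
\]
The set where $\theta(a)=0$ is the preimage of a hyperplane under a homeomorphism. Hence the generic vectors form a dense open set, on which $\Neg(\bv;-)$ is locally constant.

\begin{lemma}\label{lem:trop}
Let $\bv$ be any sequence and let $\theta\in\R^I$.
\begin{enumerate}[(1)]
\item If $y_i=\varepsilon^{\theta_i}$ for all $i$, then $\log\mu_\bv(y)_j/\log\varepsilon$ tends to $\mu_\bv(\theta)_j$ as $\varepsilon\to0^+$.
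\item If $\theta>0$, then $\mu_\bv(\theta)_j=c_j\cdot\theta$, where $c_j$ is computed in $\mu_\bv(\widehat Q)$. In particular, $\theta$ is generic for $\bv$ and $\Neg(\bv;\theta)=\red(\bv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\bv|$. If $\log y_v/\log\varepsilon$ tends to $\theta_v$, then $\log(1+y_v)/\log\varepsilon$ tends to $\min(\theta_v,0)$. Thus \eqref{eq:y} becomes \eqref{eq:trop} in the limit, which proves (1).

The mutation at $v$ replaces $c_v$ by $-c_v$. It adds $\#\{j\to v\}\,c_v$ to $c_j$ if $v$ is green, and $\#\{v\to j\}\,c_v$ if $v$ is red. For $\theta>0$, the number $c_v\cdot\theta$ is positive in the first case and negative in the second. This proves (2).
\end{proof}

\begin{proposition}\label{prop:constant}
Let $\bv$ be a period with permutation $\sigma$. Then $\mu_\bv(\theta)_{\sigma(i)}=\theta_i$ for every $\theta\in\R^I$, and $\Neg(\bv;\theta)=\red(\bv)$ for every $\theta$ that is generic for $\bv$.
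\end{proposition}

\begin{proof}
Take $y_i=\varepsilon^{\theta_i}$ and let $\varepsilon\to0^+$. The first statement follows from Theorem \ref{thm:period}(1) and Lemma \ref{lem:trop}(1). By the same lemma, $y(a)$ tends to $0$ if $\theta(a)>0$, and to $\infty$ if $\theta(a)<0$. Therefore the constant sum of Theorem \ref{thm:period}(2) equals $\frac{\pi^2}{6}\Neg(\bv;\theta)$ for every generic $\theta$. Taking $\theta>0$, we see that it also equals $\frac{\pi^2}{6}\red(\bv)$.
\end{proof}

\begin{theorem}\label{thm:distance}
Let $\bv$ and $\bw$ have the same endpoint, and let $\theta,\eta\in\R^I$ be generic for $\bv$. Then
\[
|\bw|\geq\Neg(\bv;\theta)-\Neg(\bv;\eta).
\]
\end{theorem}

\begin{proof}
After a small perturbation, which does not change the right-hand side, we may assume that $\theta$ and $\eta$ are also generic for $\bw=(w_1,\dots,w_M)$. Let $\sigma\colon\mu_\bw(\widehat Q)\to\mu_\bv(\widehat Q)$ be an isomorphism fixing the frozen vertices. Then
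\[
\mathbf{p}=(\bv,\sigma(w_M),\dots,\sigma(w_1))
\]
is a period with permutation $\sigma$. By Proposition \ref{prop:constant}, it transforms $(Q,\theta)$ into the same pair relabeled by $\sigma$. Since mutations are involutions, the last $M$ steps of $\mathbf{p}$ undo, up to this relabeling, the steps of $\bw$ applied to $(Q,\theta)$. Their values are thus the opposites of the values of $\theta$ along $\bw$. Using Proposition \ref{prop:constant} again, we get
\[
\red(\mathbf{p})=\Neg(\bv;\theta)+M-\Neg(\bw;\theta).
\]
The same equality holds for $\eta$. Subtracting, we obtain
\[
\Neg(\bv;\theta)-\Neg(\bv;\eta)=\Neg(\bw;\theta)-\Neg(\bw;\eta)\leq M.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\bv$ be a maximal green sequence of $Q$. If some $\theta\in\R^I$ has only negative values along $\bv$, then $\ell(Q)=\ell_{\rm gr}(Q)=|\bv|$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:distance} to an arbitrary reddening sequence $\bw$, with $\eta>0$.
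\end{proof}

\section{Bipartite quivers}\label{sec:bipartite}

We now verify the hypothesis of Corollary \ref{cor:criterion} for square products and their generalizations. The two cases of \eqref{eq:trop} turn out to be reflections in two different Weyl groups.

Let $Q$ be a quiver whose vertex set is divided into white and black vertices, $I=I_\circ\sqcup I_\bullet$, with no arrows between vertices of the same color. Mutations at vertices of one color commute, and they do not affect each other's values. We assume that $Q$ is \emph{recurrent}, which means that mutating at all the vertices of either color gives $Q^{\rm op}$.

Let $\Gamma$ be the graph on $I$ formed by the arrows from black to white, and let $\Gamma'$ be the graph on $I$ formed by the other arrows. We say that $Q$ has \emph{type $(h,h')$} if all the components of $\Gamma$ are $\mathsf{ADE}$ diagrams with Coxeter number $h$, and all those of $\Gamma'$ are $\mathsf{ADE}$ diagrams with Coxeter number $h'$. By \cite{GP19}, a connected recurrent quiver is Zamolodchikov periodic exactly when it has such a type. We denote by $\iota$ and $\iota'$ the involutions of $I$ induced by the longest elements for $\Gamma$ and $\Gamma'$.

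\begin{example}\label{ex:square}
Choose proper $2$-colorings of $\Delta$ and $\Delta'$, and call $(i,j)\in\Delta_0\times\Delta'_0$ white if $i$ and $j$ have the same color. In the product graph, orient the edges coming from $\Delta$ from black to white, and the others from white to black. The result is the square product $\Delta\sq\Delta'$ of \cite{Kel13}. It is recurrent of type $(h,h')$. The involutions $\iota$ and $\iota'$ act on the two factors separately, so they commute.
\end{example}

Let $Q$ have type $(h,h')$. For $t\geq0$, put $I_t=I_\circ$ if $t$ is even and $I_t=I_\bullet$ if $t$ is odd. We mutate $Q$ in successive \emph{rounds}, where round $t$ consists of the mutations at all the vertices of $I_t$. The following description of the signs is known: see \cite{Nak11a,Kel13} for square products and \cite{Chi26} for the maximal green sequences in the general case. We include the short proof.

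\begin{lemma}\label{lem:belt}
Let $\theta$ be the vector of coordinates at the beginning of some round.
\begin{enumerate}[(1)]
\item If $\theta>0$, the next $h$ rounds consist of $|I|h/2$ mutations with positive values. Afterwards, the coordinate at $\iota(i)$ is $-\theta_i$.
\item If $\theta<0$, the next $h'$ rounds consist of $|I|h'/2$ mutations with negative values. Afterwards, the coordinate at $\iota'(i)$ is $-\theta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the beginning of round $t$, the quiver is $Q$ for even $t$ and $Q^{\rm op}$ for odd $t$. In both cases, the arrows ending at a vertex $v\in I_t$ are its edges in $\Gamma$, and the arrows starting at $v$ are its edges in $\Gamma'$. Comparing \eqref{eq:trop} with \eqref{eq:reflection}, we see that the mutation at $v$ acts as the reflection $s_v$ of $\Gamma$ if its value is positive, and as the reflection $s_v$ of $\Gamma'$ if its value is negative.

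Any $h$ consecutive rounds spell a reduced word for the longest element of $\Gamma$, which has length $|I|h/2$ \cite[Chapter V, \S6, Exercise 2]{Bou68}. Thus (1) follows from Lemma \ref{lem:weyl}, by induction along this word. The same argument with $\Gamma'$ proves (2).
\end{proof}

\begin{theorem}\label{thm:bipartite}
If $Q$ is a recurrent quiver of type $(h,h')$, then
\[
\ell(Q)=\ell_{\rm gr}(Q)=\tfrac12\,|I|\min(h,h').
\]
\end{theorem}

\begin{proof}
Exchanging the colors exchanges $\Gamma$ and $\Gamma'$, so we may assume that $h\leq h'$. Let $\bv$ consist of the first $h$ rounds. By Lemmas \ref{lem:belt}(1) and \ref{lem:trop}(2), it is a maximal green sequence of length $|I|h/2$. Since $h\leq h'$, Lemma \ref{lem:belt}(2) shows that any $\theta<0$ has only negative values along $\bv$. We conclude by Corollary \ref{cor:criterion}.
\end{proof}

\section{Adapted words and Grassmannians}\label{sec:words}

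In this section, we prove Theorem \ref{main:words}. We first describe the arrows at each step of the standard mutation sequence of a word, and then argue as in the previous section.

\subsection{The standard sequence}

Let $G$ be a finite graph without loops, with $a_{ij}$ edges between $i$ and $j$. A word $\bi=(i_1,\dots,i_N)$ in its vertices is \emph{adapted} if every neighbor of $i$ occurs between any two occurrences of $i$, for all $i$. We define a quiver $\widetilde Q(\bi)$ on the positions $1,\dots,N$. For $s<t$, it has
\begin{itemize}
\item one arrow $t\to s$ if $s$ and $t$ are consecutive occurrences of the same letter;
\item $a_{i_si_t}$ arrows $s\to t$ if $i_s\neq i_t$ and neither of these letters occurs strictly between $s$ and $t$.
\end{itemize}
Let $Q(\bi)$ be obtained from $\widetilde Q(\bi)$ by deleting the last occurrence of each letter. For an adapted reduced word, this is the mutable part of the quiver of \cite{GLS11}.

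Fix an adapted word $\bi$ in which each $i\in G_0$ occurs $m_i+1\geq1$ times, and write $(i,p)$ for the $p$-th occurrence of $i$. Let $d_s$ be the number of occurrences of $i_s$ after position $s$. The \emph{standard sequence} $\bv(\bi)$ consists of $N$ stages, where stage $s$ is
\[
(i_s,1),\ (i_s,2),\ \dots,\ (i_s,d_s).
\]
It involves only vertices of $Q(\bi)$, and its length is $\sum_i\binom{m_i+1}{2}$. This sequence is due to Gei\ss--Leclerc--Schr\"oer \cite[Section 13]{GLS11}, and it is known to be a maximal green sequence \cite{SW21}. We need the following local description, which we prove in our conventions.

\begin{lemma}\label{lem:local}
Apply $\bv(\bi)$ to $\widetilde Q(\bi)$. Just before each mutation at a vertex $(i,p)$, the arrows incident with this vertex are the following:
\begin{enumerate}[(1)]
\item one arrow from $(i,p+1)$ and, if $p>1$, one arrow from $(i,p-1)$;
\item $a_{ij}$ arrows to $(j,p)$ for each neighbor $j$ of $i$.
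\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bi_s=(i_s,\dots,i_N)$, and identify the $p$-th occurrence of $j$ in $\bi_s$ with the vertex $(j,p)$. We call a vertex \emph{active} at stage $s$ if it corresponds to an occurrence in $\bi_s$ which is not the last one of its letter. Along with the lemma, we prove by induction on $s$ the following claim: at the beginning of stage $s$, the arrows incident with active vertices are exactly those prescribed by $\widetilde Q(\bi_s)$. This holds for $s=1$.

Assume the claim for $s$, and put $i=i_s$ and $d=d_s$. If $d=0$, no mutation takes place. Each neighbor of $i$ then occurs at most once in $\bi_s$, so the first position of $\bi_s$ is not adjacent to an active vertex. Hence the claim holds for $s+1$.

Suppose that $d\geq1$. Write $x_p=(i,p)$ and, for a neighbor $j$ of $i$, write $z_p=(j,p)$. Below, $j$ ranges over all the neighbors of $i$, and arrows between an $x$ and a $z$ have multiplicity $a_{ij}$. Since $\bi_s$ is adapted and begins with $i$, the occurrences of $i$ and $j$ come in the order $x_1,z_1,\dots,x_d,z_d,x_{d+1}$, possibly followed by $z_{d+1}$. So the arrows of $\widetilde Q(\bi_s)$ incident with the vertices $x_p$ are
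\[
x_{p+1}\to x_p\to z_p\to x_{p+1}\qquad(1\leq p\leq d),
\]
and possibly arrows $x_{d+1}\to z_{d+1}$, which join inactive vertices.

In particular, (1) and (2) hold for $x_1$. Suppose that they hold when we reach $x_p$. The mutation at $x_p$ reverses these arrows and creates arrows $x_{p-1}\to z_p$ if $p>1$. It also creates arrows $x_{p+1}\to z_p$. If one of $z_p$ and $x_{p+1}$ is active, these cancel the arrows $z_p\to x_{p+1}$. Thus (1) and (2) hold for $x_{p+1}$ if $p<d$. This proves the lemma for stage $s$.

At the end of the stage, we have the arrows
\[
z_p\to x_p\quad(p\leq d),\qquad x_{p+1}\to x_p\to z_{p+1}\quad(p<d).
\]
Every other arrow incident with one of $x_1,\dots,x_{d+1}$ joins two vertices which are inactive at stage $s+1$. The remaining arrows have not changed. In $\bi_{s+1}$, the occurrences of $i$ and $j$ come in the order $z_1,x_1,\dots,z_d,x_d$, possibly followed by $z_{d+1}$. Hence the claim holds for $s+1$.
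\end{proof}

\subsection{Minimality}

For $p\geq1$, let $\bi^{(p)}$ be obtained from $\bi$ by deleting the last $p$ occurrences of each letter, or all of them if there are fewer than $p$.

\begin{lemma}\label{lem:reduced}
If $\bi$ is adapted and reduced, then so is $\bi^{(p)}$ for all $p\geq1$.
\end{lemma}

\begin{proof}
By induction, it suffices to treat $p=1$, for an adapted reduced word in which not every letter needs to occur. After the last occurrence of $i$, each neighbor of $i$ occurs at most once. Hence this occurrence commutes with every later letter which is not a last occurrence. We can thus move all the last occurrences to the end by commutations, so $\bi^{(1)}$ is a prefix of a reduced word. Commutations do not change the subword formed by two adjacent letters, so this prefix is also adapted.
\end{proof}

\begin{theorem}\label{thm:words}
If $\bi$ is adapted and reduced, then
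\[
\ell(Q(\bi))=\ell_{\rm gr}(Q(\bi))=\sum_i\binom{m_i+1}{2}.
\]
\end{theorem}

\begin{proof}
The vertices $(i,m_i+1)$ are never mutated, so Lemma \ref{lem:local} also describes the mutations of $Q(\bi)$ once these vertices are omitted. Arrange the vertices of $Q(\bi)$ in the \emph{rows} $\{(i,p)\mid 1\leq p\leq m_i\}$ and the \emph{columns} $\{(j,p)\mid m_j\geq p\}$. We view the $i$-th row as a diagram of type $\mathsf{A}_{m_i}$, and the $p$-th column as an induced subgraph of $G$. By Lemma \ref{lem:local} and \eqref{eq:trop}, a mutation of $\bv(\bi)$ at $(i,p)$ acts on the coordinates as follows:
\begin{itemize}
\item if its value is positive, it acts on the $i$-th row as the reflection $s_p$;
\item if its value is negative, it acts on the $p$-th column as the reflection $s_i$.
\end{itemize}
In both cases, the other coordinates are unchanged.

The mutations in the $i$-th row spell the word
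\[
(1,2,\dots,m_i,\ 1,2,\dots,m_i-1,\ \dots,\ 1,2,\ 1),
\]
which is a reduced word for the longest element of type $\mathsf{A}_{m_i}$. By Lemma \ref{lem:weyl} and induction along $\bv(\bi)$, a vector $\theta>0$ has only positive values, and all its final coordinates are negative. By Lemma \ref{lem:trop}(2), the sequence $\bv(\bi)$ is a maximal green sequence.

The mutations in the $p$-th column take place at the stages $s$ with $d_s\geq p$. They spell $\bi^{(p)}$, which is reduced by Lemma \ref{lem:reduced}. By the same induction, a vector $\theta<0$ has only negative values along $\bv(\bi)$. We conclude by Corollary \ref{cor:criterion}.
\end{proof}

\begin{remark}
The theorem fails for arbitrary adapted words. If $G$ is a single vertex and $\bi=(1,1,1)$, then $Q(\bi)$ has type $\mathsf{A}_2$. Its minimal length is $2$, while the standard sequence has length $3$.
\end{remark}

For a Young diagram $\lambda$, let $Q_\lambda$ be the quiver on the boxes of $\lambda$ with the arrows
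\[
(a,b)\to(a+1,b),\qquad(a,b)\to(a,b+1),\qquad(a+1,b+1)\to(a,b),
\]
whenever both ends belong to $\lambda$. For the $(k-1)\times(n-k-1)$ rectangle, this is the quiver $Q_{k,n}$ of the Grassmannian \cite{Sco06}.

\begin{corollary}\label{cor:young}
For every nonempty Young diagram $\lambda$, we have
\[
\ell(Q_\lambda)=\ell_{\rm gr}(Q_\lambda)=\sum_{(a,b)\in\lambda}\min(a,b).
\]
For $Q_{k,n}$ with $2\leq k\leq n/2$, this number is $k(k-1)(3n-4k-1)/6$.
\end{corollary}

\begin{proof}
Let $\lambda^+$ be the smallest Young diagram containing $(a+1,b+1)$ for all $(a,b)\in\lambda$. Reading the contents $b-a$ of its boxes row by row, we get the usual reduced word $\bi$ of a Grassmannian permutation, with letters indexed by an interval of integers. The boxes on two neighboring diagonals alternate, so $\bi$ is adapted. The boxes of $\lambda^+$ which are not the last ones on their diagonals form $\lambda$, and $Q(\bi)=Q_\lambda$.

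On a diagonal of $\lambda$ with $m$ boxes, $\min(a,b)$ takes the values $1,\dots,m$. Hence the first formula is Theorem \ref{thm:words}. For an $A\times B$ rectangle with $A\leq B$, the sum is $A(A+1)(3B-A+1)/6$, which gives the second formula.
\end{proof}

\section{Lower bounds on a mutation class}\label{sec:class}

We now iterate a reddening sequence until it closes up. From the resulting period, we extract a number which is invariant under mutation of the quiver and bounds $\ell$ from below.

\subsection{A mutation invariant}

Let $\bv$ be a reddening sequence of $Q$ with permutation $\sigma$. For $m\geq2$, consider the concatenation
\[
\bv^{[m]}=(\bv,\sigma(\bv),\dots,\sigma^{m-1}(\bv)).
\]
We say that $\bv$ is \emph{$m$-periodic} if $\bv^{[m]}$ is a period with permutation $\sigma^m$. This expresses that the $m$-th power of the Donaldson--Thomas transformation is the identity.

\begin{proposition}\label{prop:class}
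If $\bv$ is an $m$-periodic reddening sequence of $Q$, then
\[
\ell[Q]\geq\frac{\red(\bv^{[m]})-m\red(\bv)}{m-1}.
\]
\end{proposition}

\begin{proof}
Denote the numerator by $\Phi(Q,\bv)$. We first bound $\ell(Q)$. Take $\theta>0$ and mutate it along $\bv^{[m]}$. After relabeling the vertices by $\sigma^{-j}$, the block $\sigma^j(\bv)$ becomes the sequence $\bv$ applied to $Q$ and to some vector $\theta^j$, with $\theta^0=\theta$. These vectors are generic for $\bv$ by Lemma \ref{lem:trop}(2), and
\[
\Phi(Q,\bv)=\sum_{j=0}^{m-1}\big(\Neg(\bv;\theta^j)-\Neg(\bv;\theta)\big).
\]
The term with $j=0$ vanishes, and each of the others is at most $\ell(Q)$ by Theorem \ref{thm:distance}. Hence $\Phi(Q,\bv)\leq(m-1)\ell(Q)$.

It remains to show that, for every vertex $u$, the quiver $Q'=\mu_u(Q)$ has an $m$-periodic reddening sequence $\bw$ with $\Phi(Q',\bw)=\Phi(Q,\bv)$. The sequence $(u,u,\bv)$ is a reddening sequence of $Q$ with permutation $\sigma$ and with $\red(\bv)+1$ red mutations. By Theorem \ref{thm:rotation}, the sequence $\bw=(u,\bv,\sigma(u))$ is a reddening sequence of $Q'$ with permutation $\sigma$, and
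\begin{equation}\label{eq:plusone}
\red(\bw)=\red(\bv)+1.
\end{equation}
We have
\[
\bw^{[m]}=\big(u,\ \bv,\ \sigma(u),\sigma(u),\ \sigma(\bv),\ \sigma^2(u),\sigma^2(u),\ \dots,\ \sigma^{m-1}(\bv),\ \sigma^m(u)\big).
\]
Apply this sequence to $(Q',\eta)$ with $\eta>0$, and let $(Q,\zeta)$ be the result of the first mutation. The $m-1$ repeated pairs cancel, and $\bv^{[m]}$ returns $(Q,\zeta)$ relabeled by $\sigma^m$, by Proposition \ref{prop:constant}. So $\bw^{[m]}$ returns $(Q',\eta)$ relabeled by $\sigma^m$. As $\eta>0$ is arbitrary, Lemma \ref{lem:trop}(2) shows that $\bw$ is $m$-periodic.

Finally, we count the negative values of $\eta$ along $\bw^{[m]}$. None of its values is zero. The blocks $\sigma^j(\bv)$ contribute $\Neg(\bv^{[m]};\zeta)$, which equals $\red(\bv^{[m]})$ by Proposition \ref{prop:constant}. Each repeated pair has two opposite values, so it contributes $1$. The first and last mutations have the values $\eta_u$ and $-\eta_u$, so together they contribute $1$. Therefore
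\[
\red(\bw^{[m]})=\red(\bv^{[m]})+m.
\]
Together with \eqref{eq:plusone}, this gives $\Phi(Q',\bw)=\Phi(Q,\bv)$.
\end{proof}

\subsection{Square products}

We keep the notation of Example \ref{ex:square}, and we put $g=\gcd(h,h')$.

\begin{theorem}\label{thm:class}
We have
\[
\ell[\Delta\sq\Delta']\geq\frac{rr'hh'}{2(h+h')-g}.
\]
If $\iota^{h'/g}=(\iota')^{h/g}=\id$, then
\[
\ell[\Delta\sq\Delta']\geq\frac{rr'hh'}{2(h+h'-g)}.
\]
If in addition $h$ divides $h'$, then $\ell[\Delta\sq\Delta']=rr'h/2$.
\end{theorem}

\begin{proof}
Let $\bv$ consist of the first $h$ rounds. By Lemma \ref{lem:belt}(1), it is a maximal green sequence with permutation $\iota$. The involution $\iota$ preserves the colors if $h$ is even. If $h$ is odd, then $\Delta=\mathsf{A}_{h-1}$ and $\iota$ exchanges the colors. In both cases $\iota(I_t)=I_{t+h}$. So $\bv^{[m]}$ consists of the first $mh$ rounds, up to the order of the mutations within each round.

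By Lemma \ref{lem:belt}, starting from the framed quiver, blocks of $h$ green rounds alternate with blocks of $h'$ red rounds. Moreover, the first $q(h+h')$ rounds form a period with permutation $(\iota'\iota)^q$ and with $q\,rr'h'/2$ red mutations. Suppose that the positive integers $m$ and $q$ satisfy
\begin{equation}\label{eq:mq}
mh=q(h+h')\qquad\text{and}\qquad\iota^m=(\iota'\iota)^q.
\end{equation}
Then $\bv$ is $m$-periodic. Since $\red(\bv)=0$, Proposition \ref{prop:class} gives
\[
\ell[\Delta\sq\Delta']\geq\frac{q\,rr'h'}{2(m-1)}.
\]
As $\iota$ and $\iota'$ are commuting involutions, \eqref{eq:mq} holds for $m=2(h+h')/g$ and $q=2h/g$. This gives the first bound. If $\iota^{h'/g}=(\iota')^{h/g}=\id$, then \eqref{eq:mq} holds for $m=(h+h')/g$ and $q=h/g$, which gives the second bound. When $g=h$, the second bound equals $rr'h/2=|\bv|$, so it is attained.
\end{proof}

\begin{corollary}
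The inequalities \eqref{eq:grass} hold for $2\leq k\leq n/2$. In particular,
\[
\frac{k(k-1)^2}{3}\leq\ell[Q_{k,2k}]\leq\frac{k(k-1)^2}{3}+\frac{k(k-1)}{6}.
\]
\end{corollary}

\begin{proof}
The quiver $Q_{k,n}$ is mutation equivalent to $\mathsf{A}_{k-1}\sq\mathsf{A}_{n-k-1}$ \cite{Sco06,Kel13}, for which $h=k$ and $h'=n-k$. The lower bound is then the first inequality of Theorem \ref{thm:class}, and the upper bound is Corollary \ref{cor:young}.
\end{proof}

\begin{example}
For $\Gr(3,6)$, $\Gr(3,7)$ and $\Gr(3,8)$, the lower bound in \eqref{eq:grass} is $4$, $72/13$ and $8$. Rounded up, these are the exact values $4$, $6$ and $8$, attained by the acyclic quivers of types $\mathsf{D}_4$, $\mathsf{E}_6$ and $\mathsf{E}_8$.
\end{example}

\end{document}
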